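\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Eff{\mathrm{Eff}}
\newcommand\PE{\overline{\mathrm{Eff}}}
\newcommand\Nef{\mathrm{Nef}}
\newcommand\SAmp{\mathrm{SAmp}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\End{\mathrm{End}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Dih{\mathrm{Dih}}
\newcommand\N{\mathrm{N}}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\W{\mathcal W}
\newcommand\LL{\mathcal L}
\DeclareMathOperator{\tr}{tr}
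\DeclareMathOperator{\re}{Re}

\title[Mori dream mixed quotients with $p_g=0$]{Mori dream surfaces among\\ mixed quotients with $p_g=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frapporti and Lee proved that the quotients $(C\times C)/G$ with $p_g=0$ by a free mixed action, which form 5 families, are Mori dream surfaces. We allow fixed points, and decide the Mori dream property for every member of the 27 known families of quasi-\'etale or semi-isogenous mixed quotients with $p_g=0$ and $K^2>0$. In three families of minimal surfaces with $K^2=6$ the property holds exactly along a hypersurface. The other members of these families contain infinitely many negative curves, arranged as an Apollonian circle packing.
\end{abstract}
\maketitle

\section*{Introduction}

Mori dream spaces were introduced by Hu and Keel \cite{HK00}, who characterized them by the finite generation of the Cox ring. Keum and Lee \cite{KL19} began to study this property for surfaces of general type with $p_g=0$, and established it for several families, among them the surfaces isogenous to a product of unmixed type. Frapporti and Lee \cite{FL} treated the mixed type: if a finite group $G$ acts freely on $C\times C$ exchanging the factors, and the quotient has $p_g=0$, then the quotient is a Mori dream surface. Negative results came later. Cascini, Catanese, Chen and Keum \cite{CCCK25} showed that fake quadrics of Shavel type are not Mori dream surfaces. Fallucca, Pignatelli and Polizzi \cite{FPP26} showed that the Craighero--Gattazzo surface and some non-minimal product-quotient surfaces have non-polyhedral pseudo-effective cone.

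In this paper we extend the theorem of \cite{FL} to actions which are not free. Let $G^0<G$ be the subgroup preserving the factors. Freeness has been relaxed in two ways in the literature. The quotient $X=(C\times C)/G$ is \emph{quasi-\'etale} if $G$ acts freely outside a finite set, and \emph{semi-isogenous} if $G^0$ acts freely. In the second case $X$ is smooth. Suppose that the minimal resolution of $X$ has $p_g=q=0$ and $K^2>0$. Then the quasi-\'etale quotients form 17 families, by Frapporti and Pignatelli \cite{FP15}. Cancian and Frapporti \cite{CF18} found 15 semi-isogenous families, and proved that there are no others with $|G^0|\le 2000$, $|G^0|\neq 1024$. The two lists share exactly the 5 families of \cite{FL}, which have $K^2=8$.

\begin{thmA}
Let $X=(C\times C)/G$ be a mixed quotient whose minimal resolution has $p_g=q=0$ and $K^2>0$.
\begin{enumerate}
\item If $X$ is quasi-\'etale, then it is a Mori dream surface if and only if $G\not\cong G(128,1535)$. This holds for 16 of the 17 families.
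\item If $X$ lies in one of the 15 semi-isogenous families, then it is a Mori dream surface if and only if either $K_X^2=8$, or $|G|=32$ and the genus 3 curve $C/[G,G]$ is hyperelliptic.
\end{enumerate}
If $X$ is one of these surfaces and is not a Mori dream surface, then either $\PE(X)$ is not polyhedral, or $G\cong\Z_7\times D_7$ and $X$ has a nef and big divisor which is not semiample.
\end{thmA}

There are three semi-isogenous families with $|G|=32$. They consist of minimal surfaces of general type with $p_g=0$ and $K^2=6$ \cite{CF18}, and each depends on three parameters. We determine their cones completely.

\begin{thmB}
Let $X$ be a member of one of these three families, and let $C'=C/[G,G]$. The curve $C'$ is hyperelliptic exactly along a non-empty hypersurface of the parameter space.
\begin{enumerate}
\item If $C'$ is hyperelliptic, then $\Eff(X)$ is the cone over a cube, and $\Nef(X)=\SAmp(X)$ is the cone over an octahedron.
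\item Otherwise every nef divisor on $X$ is still semiample, but $X$ has infinitely many negative curves. They correspond bijectively to the circles of an Apollonian packing of the sphere of isotropic rays in $\N^1(X)$.
\end{enumerate}
\end{thmB}

In particular, the Mori dream property is not open in families of minimal surfaces of general type with $p_g=0$. We also show that for free mixed actions the hypothesis $p_g=0$ of \cite{FL} cannot be relaxed to $q=0$, $p_g\le 1$ (Proposition \ref{sharp}). Part (1) of Theorem A concerns the normal surface $X$. We do not decide whether the resolutions of its singular Mori dream members are Mori dream surfaces.

Our approach is the following. As in \cite{FL}, graphs of automorphisms supply curves on $X$. Instead of computing their intersections by machine, we view divisor classes as endomorphisms of the tangent space of the Jacobian of $C$. Only a few characters of $G^0$ contribute to $\N^1(X)$. In the Mori dream cases with $\rho>1$ they come from a quotient of $C$ of genus at most 3, where the geometry is classical. This also replaces the computer calculation of \cite{FL} in the proof of finite generation. In the other cases we use two obstructions. The first is the fibration criterion of \cite{CLTU,FPP26}, which we turn into a condition on local systems on an elliptic curve. The second adapts Keel's example \cite[Theorem 3.0]{Kee99} of a nef and big, non-semiample divisor on $C\times C$. Apollonian packings are known to occur in nef cones of other surfaces, see \cite{Dol16,Bar17}, and a group generated by four involutions like the one behind Theorem B acts on the Enriques surfaces of Mukai and Ohashi \cite{MO15}.

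Section 1 collects general facts on cones. Section 2 recalls the classification and lists the properties of the groups that we use. Section 3 develops the tools and proves the theorems.

\medskip
\noindent{\bf Notation.} The ground field is $\mathbb C$. We write $\N^1(X)$ for the real N\'eron--Severi space and $\rho(X)$ for its dimension. The effective, pseudo-effective, nef and semiample cones are $\Eff$, $\PE$, $\Nef$ and $\SAmp$. A \emph{negative curve} is an irreducible curve of negative self-intersection. The group $\Z_n$ is cyclic of order $n$, $D_n$ is dihedral of order $2n$, $Q_8$ is the quaternion group, and $G(a,b)$ is the group with identifier $(a,b)$ in the Small Groups library. For $M$ abelian, $\Dih(M)=M\rtimes\Z_2$, where $\Z_2$ acts by inversion.

\section{Mori dream surfaces}

In this section all surfaces are projective, with quotient singularities and $q=0$. They are $\mathbb Q$-factorial, and semiampleness of a divisor depends only on its numerical class.

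\begin{theorem}[{\cite[Corollary 2.6]{AHL10}}]\label{AHL}
Such a surface $X$ is a Mori dream surface if and only if $\Eff(X)$ is rational polyhedral and $\Nef(X)=\SAmp(X)$.
\end{theorem}

This holds if $\rho(X)=1$. It also holds if $-K_X$ is ample \cite[Corollary 1.3.2]{BCHM10}. The next lemma is standard (cf.\ \cite{Oka16,KL19}).

\begin{lemma}\label{finite}
Let $h\colon X\to X'$ be finite and surjective.
\begin{itemize}
\item[a)] If $\PE(X)$ is polyhedral, so is $\PE(X')$. A divisor $L$ on $X'$ is nef, big or semiample if and only if $h^*L$ is.
\item[b)] If $\rho(X)=\rho(X')$, then $h^*$ identifies the effective, nef and semiample cones, and $h$ induces a bijection between negative curves.
\end{itemize}
\end{lemma}

\begin{proof}
a) We have $h_*\PE(X)=\PE(X')$. The claims on nefness and bigness follow from the projection formula. Semiampleness descends by taking norms of sections that vanish at no point of a given fibre.

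b) Here $h^*$ is bijective and $h^*h_*=\deg h$. So each irreducible curve $D\subset X$ spans the same ray as $h^*(h(D))$. Finally, two distinct irreducible curves cannot span the same ray of negative square.
\end{proof}

\begin{lemma}[cf.\ {\cite[Remark 2.4]{CLTU}, \cite[Theorem A]{FPP26}}]\label{fibration}
Let $X\to\PP^1$ be a surjective morphism. If a class $v$ with $v^2<0$ is orthogonal to all components of all fibres, then $\PE(X)$ is not polyhedral.
\end{lemma}

\begin{proof}
By the Hodge index theorem the fibre class $F$ spans an extremal ray of $\Nef(X)$. If $\PE(X)$ is polyhedral, the dual face $\PE(X)\cap F^\perp$ spans $F^\perp$. Each extremal ray of this face is either $\R_{\ge0}F$ or has negative square. In the second case it is spanned by a curve, which lies in a fibre. So $v\in F^\perp$ is orthogonal to $F^\perp$, contradicting $v^2<0$.
\end{proof}

\section{Mixed quotients}

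Let $C$ be a smooth projective curve of genus at least 2. Let $G<\Aut(C\times C)$ be a finite group containing an element $\tau'$ which exchanges the factors. We call $X=(C\times C)/G$ a \emph{mixed quotient}. Put $G^0=G\cap\Aut(C)^2$, $\tau=\tau'^2$ and $\varphi(g)=\tau'g\tau'^{-1}$. By \cite[Propositions 3.13 and 3.16]{Cat00} we may assume that $G^0<\Aut(C)$ and that
\begin{equation}\label{action}
g(x,y)=(gx,\varphi(g)y),\qquad \tau'g(x,y)=(\varphi(g)y,\tau gx)\qquad(g\in G^0).
\end{equation}
Conversely, \eqref{action} defines an action of any extension $G$ of degree 2 of a subgroup $G^0<\Aut(C)$. The elements $\neq1$ fixing a curve pointwise are the involutions $\tau'g$, and the fixed curve is the graph of $\tau g$.

We always have $q(X)=0$, that is, $C/G^0=\PP^1$. The cover $C\to\PP^1$ is given by its branch points, which are arbitrary, and by a \emph{generating vector}: a tuple of generators of $G^0$ with product $1$. The list of their orders is the \emph{type}. Let $\Sigma$ be the set of conjugates of powers of these generators. Then $G^0$ acts freely on $C\times C$ if and only if $\Sigma\cap\varphi(\Sigma)=\{1\}$.

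If $N<G^0$ is normal in $G$, we put
\[C'=C/N,\qquad H=G^0/N,\qquad X'=(C'\times C')/(G/N),\]
and call the finite map $X\to X'$ the \emph{reduction modulo $N$}.

\begin{theorem}[{\cite[Theorem A]{FP15}, \cite[Theorem A]{CF18}}]
Let $X$ be a mixed quotient whose minimal resolution has $p_g=q=0$ and $K^2>0$. If $X$ is quasi-\'etale, it belongs to Cases 1--6 of Table \ref{tab}. If $X$ is semi-isogenous, $G$ does not act freely, $|G^0|\le2000$ and $|G^0|\ne1024$, then it belongs to Cases 7--10.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{c|c|c|c|c|c}
Case & Families & $K^2$ & $\rho(X)$ & Type & $G^0$\\ \hline
1&3&$1,2$&1&$[2^3,4]$, $[2^2,3^2]$& not needed\\
2&4&$2,4,8$&2&$[2^5]$&$\Z_2^3$, $\Z_2^4$, $D_4\times\Z_2$, $D_4\times\Z_2^2$\\
3&6&$2,4,8$&2&$[4^3]$&$G(32,2)$, $G(64,23)$, $G(128,36)$\\
4&2&2&2&$[3^2,4]$&$G(384,4)$\\
5&1&3&2&$[2^3,8]$&$D_8\times\Z_2$\\
6&1&2&3&$[2^3,4]$&$G(64,73)$\\ \hline
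7&3&6&4&$[2^6]$&$\Z_2^4$, $D_4\times\Z_2$\\
8&2&6&4&$[7^3]$&$\Z_7^2$\\
9&3&6&4&$[2^5]$&$\Dih(\Z_4^2\times\Z_2)$, $\Dih(\Z_8\times\Z_2^2)$\\
10&2&2&8&$[2^5]$&$G(128,1135)$
\end{tabular}
\medskip
\caption{The 27 families}\label{tab}
\end{table}

Here $\rho(X)$ is $10-K^2$ minus the number of exceptional curves of the resolution. Besides the table, we use only the following data. They are read off from \cite{FP15,CF18} and from the Small Groups library.
\begin{itemize}
\item In Case 3, $G^0$ has a quotient $Q_8$. In Case 4, $[G^0,G^0]=G(128,36)$ (see also \cite[\S2.1]{FL}).
\item In Case 6, $G=G(128,1535)$, the group $G^0$ has nilpotency class 2, and $(C\times C)/G^0$ has a singular point of type $\frac14(1,1)$.
\item In Case 7, $G$ is $\Z_2^2\wr\Z_2$ or $\Z_8\rtimes\Aut(\Z_8)$ respectively. Both groups have abelianization $\Z_2^3$, and the second has centre $\Z_2$.
\item In Case 8, $G=\Z_7\times D_7$.
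\item In Case 10, $G^0$ has nilpotency class 2. The group $G$ is $G(256,45303)$ or $G(256,47930)$, and has abelianization $\Z_2^5$.
\end{itemize}

\begin{remark}\label{dih}
Let $G^0=\Dih(M)$ be non-abelian, with a generating vector of type $[2^5]$. The subgroup $M$ is characteristic, being generated by the elements of order $>2$. A positive even number of entries of the vector lie outside $M$, and the others are central. If only two lay outside $M$, then $G^0$ would be abelian. So we may write the vector as $(r_1,r_2,r_3,r_4,z)$ with $r_j\notin M$ and $z\in M$.
\end{remark}

\section{$G$-invariant classes on $C\times C$}

Until Proposition \ref{sharp}, $X$ is a mixed quotient with $p_g=q=0$. Its reductions also have $p_g=q=0$.

\subsection{The N\'eron--Severi space}
Let $V=H^0(C,K_C)^\vee$ be the tangent space of the Jacobian. A basis $\omega_j$ of $H^0(C,K_C)$ with $i\int\omega_j\wedge\bar\omega_k=\delta_{jk}$ gives unitary coordinates on $V$. Let $\mu$ be a volume form of total mass 1 on $C$, and let $p_1,p_2\colon C\times C\to C$ be the projections. For $a\in\R$ and $u\in\End(V)$, we denote by $(a;u)$ the class of
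\begin{equation}\label{form}
a\,p_1^*\mu+a\,p_2^*\mu-\theta_u-\bar\theta_u,\qquad \theta_u=i\sum u_{jk}\,p_1^*\omega_k\wedge p_2^*\bar\omega_j .
\end{equation}
An irreducible curve $D\subset C\times C$ induces the endomorphism $u_D=p_{2*}p_1^*$ of $V$. Integration gives
\begin{equation}\label{inter}
(a;u).(b;v)=2\big(ab-\re\tr(uv^*)\big),\qquad (0;u).D=-2\re\tr(u_Du^*),
\end{equation}
where $u^*$ is the adjoint. The graph $\Gamma_f$ of $f\in\Aut(C)$ has class $(1;f)$.

By \eqref{action}, $g\in G^0$ sends $u$ to $\varphi(g)ug^{-1}$, and $\tau'$ sends $u$ to $\tau u^*$ (cf.\ \cite[Lemma 3.1]{FL}). Since $p_g=0$, the space $\N^1(X)$ consists of all $G$-invariant real $(1,1)$-classes. Hence
\[\N^1(X)=\R\oplus U,\qquad U=\{u\in\End(V)\mid u=\tau u^*,\ \varphi(g)u=ug\text{ for all }g\in G^0\}.\]
We rescale the intersection form on $\N^1(X)$ to $ab-\re\tr(uv^*)$. The class $(1;0)$ is ample. The image of $\Gamma_f$ spans the ray of $(1;f_U)$, where $f_U$ is the orthogonal projection of $f$ to $U$.

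For an irreducible character $\chi$ of $G^0$, let $m_\chi$ be its multiplicity in $V$, let $V_\chi$ be the isotypic component, and let $e_\chi$ be the projector onto $V_\chi$. If $W$ affords $\chi$ and $(h_j)$ is the generating vector, the Chevalley--Weil formula gives
\begin{equation}\label{CW}
m_\chi+m_{\bar\chi}=-2\dim W+\sum_j\operatorname{codim}W^{h_j}.
\end{equation}
The map $u\mapsto\tau u^*$ is an antilinear involution of the complex space $\{u\mid\varphi(g)u=ug\}$. Therefore
\begin{equation}\label{rho}
\rho(X)=1+\sum_\chi m_\chi m_{\chi\circ\varphi}.
\end{equation}

\begin{definition}
An irreducible character $\chi$ is \emph{active} if $\chi\circ\varphi=\chi$ and $m_\chi=1$.
\end{definition}

Let $\chi$ be active. By Schur's lemma there is $u_\chi\in U$, unique up to sign, which is unitary on $V_\chi$ and zero on $V_\chi^\perp$. On $V_\chi$ it satisfies $u_\chi^2=\tau$ and $u_\chi gu_\chi^{-1}=\varphi(g)$.

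\begin{lemma}\label{real}
Let $\chi$ be real-valued with $m_\chi m_{\chi\circ\varphi}>0$. Then $\chi$ is active. If $b$ is a non-zero $G^0$-invariant bilinear form on $V_\chi$, then $b(u_\chi v,u_\chi w)=b(w,v)$.
\end{lemma}

\begin{proof}
Holomorphic 2-forms on $C\times C$ are bilinear forms $\beta$ on $V$, and $(\tau'^*\beta)(v,w)=-\beta(w,\tau v)$. As $p_g=0$, the element $\tau'$ acts by $-1$ on the $G^0$-invariant 2-forms. That is,
\[\beta(gv,\varphi(g)w)=\beta(v,w)\ \text{ for all }g\in G^0\quad\Longrightarrow\quad\beta(w,\tau v)=\beta(v,w).\]
Decompose $V$ into irreducible summands, and choose summands $W_1,W_2$ with characters $\chi\circ\varphi$ and $\chi$. Since $\chi$ is real, there is a non-zero invariant $\beta$ supported on $W_1\times W_2$. The implication forces $W_1=W_2$ for every such choice, so $\chi$ is active. For the last claim take $\beta(v,w)=b(u_\chi v,w)$ and use $u_\chi^2=\tau$.
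\end{proof}

So if all characters of $G^0$ are real, there are exactly $\rho(X)-1$ active characters.

\subsection{Quotient curves of genus one and two}
Let $\chi_0\colon G^0\to\{\pm1\}$ be active. By Lemma \ref{real}, $u_{\chi_0}=\pm e_{\chi_0}$ and $\chi_0(\tau)=1$. The curve $E=C/\ker\chi_0$ has genus one. Let $\pi\colon C\to E$ be the quotient map, and take a ramification point of $E\to\PP^1$ as origin. Then $G$ acts on $E\times E$ through the maps $\pm(x,y)$ and $\pm(y,x)$. For $\epsilon=\pm1$ we obtain morphisms
\[\phi_\epsilon\colon X\to E/\pm1=\PP^1,\qquad (x,y)\mapsto\pi(y)-\epsilon\pi(x).\]
The locus $\pi(y)=\epsilon\pi(x)$ is the sum of the graphs $\Gamma_f$ with $f\in G^0$, $\chi_0(f)=\epsilon$. Averaging their classes gives the following.

\begin{lemma}\label{elliptic}
The fibres of $\phi_\epsilon$ span the isotropic ray of $(1;\epsilon e_{\chi_0})$. In particular this ray is semiample.
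\end{lemma}

\begin{lemma}\label{genus2}
Suppose that $\rho(X)=2$ and that $X$ has a reduction with $g(C')=2$. Suppose that $H$ acts on $V'=H^0(K_{C'})^\vee$ as $D_4\subset O(2)$, as $Q_8\subset SU(2)$, or as the binary tetrahedral group in $SU(2)$. Then $X$ is a Mori dream surface.
\end{lemma}

\begin{proof}
The character of $V'$ is the only real-valued irreducible character of degree 2 of $H$. So it is active and $\rho(X')=2$. Let $u$ be the associated unitary map.

For $h\in H$, the element $\tau'h$ is an involution if and only if $(uh)^2=1$. Let $n$ be the number of such $h$. As $-1\in H$, the $n$ ramification curves of $C'\times C'\to X'$ come in pairs $\Gamma_{f},\Gamma_{-f}$. The canonical class of $C'\times C'$ is $(2;0)$, so $K_{X'}$ pulls back to $(2-n;0)$. It suffices to show $n\ge4$: then $-K_{X'}$ is ample, and Lemma \ref{finite} b) applies.

If $H=D_4$, then $u\in O(2)$ by Lemma \ref{real}, so $uH$ contains four reflections.

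In the other cases Lemma \ref{real} gives $\det u=-1$. Then $w=u/i\in SU(2)$ normalizes $Q_8$, so it lies in the binary octahedral group $O^*$. Moreover $w^2\in H$. Hence $wH$ contains either $Q_8$ or a coset of $Q_8$ which is a transposition in $O^*/Q_8\cong\mathfrak S_3$. These contain six, respectively four, elements of trace zero. Finally, $\tr(wh)=0$ implies $(uh)^2=1$.
\end{proof}

\subsection{Two obstructions}
Let $\chi_0$ and $E$ be as above, and let $\chi$ be another active character. The representation $V_\chi$ defines a local system $\W$ on the complement of the branch points in $\PP^1$. Let $\W_E$ be its pull-back to $E$. Local systems are always compared on a sufficiently small Zariski open set.

\begin{proposition}\label{test}
Suppose that $\PE(X)$ is polyhedral, and fix $\epsilon=\pm1$. Then there are an automorphism $\alpha(x)=\epsilon x+t$ of the curve $E$ and an irreducible curve $D\subset C\times C$ lying over the graph of $\alpha$ such that
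\begin{equation}\label{nonzero}
\re\tr(u_Du_\chi^*)\ne0.
\end{equation}
They have the following properties.
\begin{itemize}
\item[a)] If $t=0$, then $D=\Gamma_f$ with $f\in G^0$ and $\chi_0(f)=\epsilon$.
\item[b)] $\W_E$ and $\alpha^*\W_E$ have a common irreducible summand.
\item[c)] Suppose that $\dim V_\chi=2$ and $\det V_\chi=\chi_0$. Then $\delta=\det(u_\chi|V_\chi)$ is $\pm1$. If $\epsilon=-\delta$, then $e_\chi u_De_\chi$ is not a real multiple of a unitary map of $V_\chi$ with determinant $\epsilon$. In particular $t\neq0$.
\end{itemize}
\end{proposition}

\begin{proof}
The existence of $D$ follows from \eqref{inter} and Lemma \ref{fibration}, applied to $\phi_\epsilon$ and $v=(0;u_\chi)$. Part a) was observed above.

b) Choose a Galois cover $T\to E$, with group $K$, which factors through $\pi p_1\colon D\to E$. Let $q_1,q_2\colon T\to C$ be the maps induced by $p_1,p_2$. As $\pi q_2=\alpha\pi q_1$, both $\pi q_j$ are $K$-invariant. So $q_j$ is equivariant for a homomorphism $\gamma_j\colon K\to\ker\chi_0$. The actions of $K$ on $V_\chi$ through $\gamma_1$ and $\gamma_2$ are the monodromies of $\W_E$ and $\alpha^*\W_E$. Now $u_D$ is a positive multiple of $q_{2*}q_1^*$, so $u_D\gamma_1(k)=\gamma_2(k)u_D$ for $k\in K$. Thus $e_\chi u_De_\chi$ intertwines the two monodromies, and it is non-zero by \eqref{nonzero}.

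c) We have $\delta^2=\chi_0(\tau)=1$. If $f$ is unitary on $V_\chi$ with determinant $-\delta$, then $fu_\chi^*$ is a unitary $2\times2$ matrix with determinant $-1$. Its trace is therefore purely imaginary.
\end{proof}

\begin{proposition}\label{keel}
Let $f\in\Aut(C)$, and suppose that the image $D\subset X$ of $\Gamma_f$ is a negative curve. If $\tr(uf^*)\notin\R$ for some $u\in U$, then $X$ has a nef and big divisor which is not semiample.
\end{proposition}

\begin{proof}
For $A$ ample, the class $L=A-\frac{A.D}{D^2}D$ is nef, big and orthogonal to $D$. These classes fill an open subset of $D^\perp$, and $D^\perp$ projects isomorphically onto $U$. So we can choose such an $L=(a;u)$ which is rational and has $\tr(uf^*)\notin\R$.

Suppose that $L$ is semiample. A multiple of its pull-back to $C\times C$ defines a morphism contracting $\Gamma_f$, hence is trivial near $\Gamma_f$. So $(a;u)$ is represented by a closed $(1,1)$-form $\omega$ which vanishes near $\Gamma_f$. The projection
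\[P\colon\Omega^1_{C\times C}\to p_1^*\Omega^1_C\subset\Omega^1_{C\times C}\]
is holomorphic, so it acts on $(1,1)$-forms and on $H^1(\Omega^1_{C\times C})$. Hence $\int_{\Gamma_f}P\omega$ depends only on the Dolbeault class of $\omega$. Computing it with \eqref{form}, we get
\[0=\int_{\Gamma_f}P\omega=\int_{\Gamma_f}(a\,p_1^*\mu-\theta_u)=a-\tr(uf^*).\]
This is impossible, because $a$ is real.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem B]
This is Case 7. All characters of $G^0$ are real, so three of them are active. If $G^0=D_4\times\Z_2$, then $\varphi$ is non-trivial on its centre $\Z_2^2$, so $\varphi$ exchanges the two characters of degree 2. Hence the active characters are linear for both groups. Being $\varphi$-invariant, they are the three non-trivial characters of $H=G^0/[G,G]\cong\Z_2^2$.

Reduce modulo $[G,G]$. Then $g(C')=3$, $X'=\Sym^2(C')/H$ and $\rho(X')=4$. By Lemma \ref{finite} b) we may work on $X'$.

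Each non-trivial character of $H$ is $-1$ on exactly four of the six generators. So each non-trivial element of $H$ is the monodromy at exactly two branch points. Let $Q_1,Q_2,Q_3$ be the quadratic polynomials, in a general affine coordinate $\zeta$, which vanish on these three pairs. The forms $d\zeta/\sqrt{Q_jQ_k}$ are an eigenbasis of $H^0(K_{C'})$. Their mixed products lie in three distinct non-trivial eigenspaces, and their squares are $Q_j\,d\zeta^2/(Q_1Q_2Q_3)$. So the canonical image lies on a conic, that is, $C'$ is hyperelliptic, exactly when $Q_1,Q_2,Q_3$ are linearly dependent. This is one non-trivial condition on the branch points, and it holds for $Q_j=\zeta^2-j$.

In this eigenbasis $U=\R^3$ is the space of real diagonal matrices. For $s\in\{\pm1\}^3$ put $d_s=(1;s)$, so that $d_s.d_{s'}=1-s\cdot s'$. The group $H$ consists of the four $s$ of determinant $1$. The eight $d_s$ generate the cone $\mathcal C$ below, whose dual is $\mathcal O$:
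\[\mathcal C=\{(a;u)\mid a\ge\max|u_j|\},\qquad \mathcal O=\{(a;u)\mid a\ge|u_1|+|u_2|+|u_3|\}.\]
The cone $\mathcal O$ is generated by the six classes $(1;\pm e_j)$, so $\mathcal O\subset\SAmp(X')$ by Lemma \ref{elliptic}.

(1) If $C'$ is hyperelliptic, every $s$ is induced by an automorphism of $C'$, so $\mathcal C\subset\Eff(X')$. Dually $\Nef(X')\subset\mathcal O$. Hence $\Nef(X')=\SAmp(X')=\mathcal O$ and $\Eff(X')=\mathcal C$.

(2) Now $C'$ is a plane quartic. The involution $x+y\mapsto K_{C'}-x-y$ of $\Sym^2(C')$ commutes with $H$, so it induces an involution $\iota$ of $X'$. It permutes the fibres of the sum map to each of the three elliptic quotients of $C'$. So it fixes the classes $(1;-e_j)$, which span $d_{-1}^\perp$. It moves the image of the diagonal, because a general tangent line is not a bitangent. That image is a negative curve, spanning the ray of $d_1$, so $\iota$ acts non-trivially on $\N^1(X')$. Hence $\iota$ acts as the reflection $R_{-1}$, where
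\[R_s(v)=v+(v.d_s)\,d_s.\]
For $h\in H$, the map $(x,y)\mapsto(x,hy)$ descends to $X'$ and acts by $(a;u)\mapsto(a;hu)$. Conjugating $\iota$ by these maps, we realize the four reflections $R_s$, $s\in-H$, by automorphisms. Let $\mathcal A<\Aut(X')$ be the group they generate.

Let $L$ be a nef divisor or an irreducible curve. On the $\mathcal A$-orbit of $L$, the degree $a$ with respect to $(1;0)$ takes non-negative values in a discrete subgroup of $\R$. Replace $L$ by a member of the orbit of least degree. Since $R_s$ changes the degree by $L.d_s$, we have $L.d_s\ge0$ for $s\in-H$. We also have $L.d_h\geq 0$ for all $h\in H$, unless $L$ is the image $B_h$ of one of the four graphs $\Gamma_h$. So either $L=B_h$ or $L\in\mathcal O$. It follows that every nef divisor is semiample, and that the negative curves are exactly the translates of the $B_h$ under $\mathcal A$.

Take $s\ne s'$ in $-H$, so that $d_s.d_{s'}=2$. Apply $R_s,R_{s'},R_s,\dots$ successively to $d_{-s}$. The degree increases by $4,8,12,\dots$, so there are infinitely many negative curves.

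Finally, $d_h^2=-2$ and $d_h.d_{h'}=2$ for $h\neq h'$ in $H$. So the hyperplanes $d_h^\perp$ cut out four mutually tangent circles on the sphere of isotropic rays. Each $R_s$ is the inversion in the circle orthogonal to three of them. The orbit of the four circles is thus an Apollonian packing.
\end{proof}

\begin{proof}[Proof of Theorem A]
We go through Table \ref{tab}. Case 1 is clear since $\rho(X)=1$. Case 7 follows from Theorems B and \ref{AHL}.

\smallskip
\textbf{Case 2.} There is an active character with values $\pm1$. For abelian $G^0$ this follows from \eqref{rho} and Lemma \ref{real}. Otherwise $G^0=\Dih(M)$, and the character with kernel $M$ is active by Remark \ref{dih} and \eqref{CW}. By Lemma \ref{elliptic} both isotropic rays of the positive cone are semiample. Hence they generate $\Eff(X)=\Nef(X)=\SAmp(X)$, and $X$ is a Mori dream surface.

\smallskip
\textbf{Cases 3 and 4.} The group $\Aut(Q_8)$ is transitive on the 24 generating pairs of $Q_8$. So a group with two generators has at most one normal subgroup $N$ with quotient $Q_8$, and this $N$ is characteristic. In Case 3 we reduce modulo $N$. The cover $C'\to\PP^1$ has type $[4^3]$, so $g(C')=2$ and Lemma \ref{genus2} applies.

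In Case 4, the subgroup $K=[G^0,G^0]=G(128,36)$ has index 3. The curve $C/K$ is rational and $C\to C/K$ has type $[4^3]$. We reduce modulo the characteristic subgroup $N<K$ with $K/N=Q_8$. Again $g(C')=2$. The group $H$ has order 24, contains $Q_8$ as a normal subgroup, and is generated by two elements of order 3. An automorphism of order 3 of a genus 2 curve has determinant 1 on $V'$. So $H\subset SU(2)$ is binary tetrahedral, and Lemma \ref{genus2} applies.

\smallskip
\textbf{Case 5.} All characters are real, so exactly one, $\chi$, is active. Its Galois conjugates are also active, by \eqref{CW}, so $\chi$ is rational-valued. If $\chi$ is linear, we conclude as in Case 2. Otherwise we reduce modulo $\ker\chi$ and get $H=D_4$. The four generators have images of order at most $2,2,2,4$. Hurwitz's formula gives $g(C')\le2$, so $V'=V_\chi$ and Lemma \ref{genus2} applies.

\smallskip
\textbf{Case 6.} Let $(r_1,r_2,r_3,h)$ be the generating vector. Since $|G^0|=64$, the group $G^0$ is the largest group of class 2 generated by three involutions. In an irreducible representation any two $r_j$ commute or anticommute. If some pair commutes, the image is $D_4$ or has order at most 2, so the character is real. Otherwise the $r_j$ act as Pauli matrices up to sign. This gives two characters $\chi,\bar\chi$ of degree 2, in which $h$ acts by the scalars $\pm i$. By \eqref{CW} we may assume $m_\chi=1$ and $m_{\bar\chi}=0$.

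The singular point $\frac14(1,1)$ gives an element $g\in G^0$ such that both $g$ and $\varphi(g)$ are conjugate to $h$. So $\chi\circ\varphi\ne\bar\chi$, and $\chi$ is active. The character $\chi_0=\det V_\chi$ is $-1$ on all four generators, so it is active too.

The local system $\W_E$ is ramified at a single point of $E$, with monodromy $h^2=-1$. Take this point as origin. If $\PE(X)$ were polyhedral, Proposition \ref{test} with $\epsilon=-\delta$ would give $t=0$ by b) and $t\ne0$ by c). So $\PE(X)$ is not polyhedral.

\smallskip
\textbf{Case 8.} Reduce modulo $N=[G,G]\cong\Z_7$. Since $N$ is $\varphi$-stable and $G^0$ acts freely, $N$ contains no entry of the generating vector. So $g(C')=3$ and $X'=\Sym^2(C')/\langle f\rangle$, with $f$ of order 7. By \eqref{CW}, the eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $f$ on $V'$ and their conjugates are the six primitive seventh roots of unity. So $U$ is the space of real diagonal matrices, and
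\[(1;f_U)^2=1-\sum_j(\re\lambda_j)^2=1-\tfrac54<0.\]
As $\tr(e_1f^*)=\bar\lambda_1\notin\R$, Proposition \ref{keel} applies to $X'$. By Lemma \ref{finite} a), $X$ has a nef and big divisor which is not semiample.

\smallskip
\textbf{Case 9.} We use the notation of Remark \ref{dih}. All characters are real, so three are active. One of them is the character $\chi_0$ with kernel $M$.

We claim that the other two have degree 2. The abelianization of $G^0$ is $\Z_2^4$, and $G^0\setminus M$ consists of eight conjugacy classes, those of the $r_j$ and of the $r_jz$. By freeness, $\varphi$ maps the first four classes onto the last four. By \eqref{CW}, a linear character $\lambda\neq\chi_0$ occurring in $V$ is $-1$ on $z$ and on exactly three of the $r_j$. Then $\lambda\circ\varphi$ is $-1$ on exactly one $r_j$, so $\lambda$ is not active. This proves the claim.

Let $\chi$ be either active character of degree 2. It is induced from a character $\psi\neq\bar\psi$ of $M$. We have $\det V_\chi=\chi_0$, and $\psi(z)=-1$ by \eqref{CW}. The cover $C\to E$ is branched at two points $\pm p$. Moreover $\W_E=\LL\oplus\LL^{-1}$, where $\LL$ has rank one, has monodromy $-1$ at $\pm p$, and satisfies $(-1)^*\LL\cong\LL^{-1}$.

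Assume that $\PE(X)$ is polyhedral, and apply Proposition \ref{test} with $\epsilon=-\delta$. By c), $t\ne0$. By b), $\alpha$ preserves $\{\pm p\}$. Therefore
\begin{equation}\label{4p}
t=2p,\qquad 4p=0,
\end{equation}
and translation by $t$ takes $\LL$ to $\LL$ or $\LL^{-1}$. In the first case $\LL$ would descend to $E/\langle t\rangle$ minus one point, with monodromy $-1$ there. This is impossible, since a loop around that point is a commutator. Hence $\LL$ is invariant under the involution $\sigma(x)=t-x$, which fixes $p$, $-p$ and two more points.

So $\LL$ descends to $E/\sigma=\PP^1$ minus four points, with local monodromies $(\pm i,\pm i,\pm1,\pm1)$ of product 1. There are eight such local systems. Two of them have the same pull-back to $E$ if they differ by $\kappa=(-1,-1,-1,-1)$, so there are four pull-backs. The two active characters of degree 2 provide four distinct local systems $\LL^{\pm1}$, so every pull-back occurs. We may therefore choose $\chi$ and $\psi$ so that $\LL$ is the pull-back of $\lambda=(i,i,1,-1)$.

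Then $C'=C/\ker\psi$ is the abelian cover of $E/\sigma$ with character group $\langle\lambda,\kappa\rangle$. The characters which pull back to $\LL^{\pm1}$ are $\lambda$, $\bar\lambda\kappa=(i,i,-1,1)$ and their conjugates. By the Chevalley--Weil formula, exactly one character of each conjugate pair occurs in $V'$, and which one depends only on the unordered list of local monodromies. So $V_\chi$ is $\lambda\oplus\bar\lambda\kappa$ or its conjugate, and has determinant $\kappa$. Thus $\sigma$ lifts to $C'$, and its lifts have determinant $-1$ on $V_\chi$.

The map $\alpha$ is $\sigma$ if $\epsilon=-1$, and $\sigma\circ(-1)$ if $\epsilon=1$. So $\alpha$ lifts to $C'$, and all its lifts have determinant $\epsilon$ on $V_\chi$. The image of $D$ in $C'\times C'$ is the graph of such a lift $f$. Hence $e_\chi u_De_\chi$ is a positive multiple of $f|V_\chi$, contradicting Proposition \ref{test} c). So $\PE(X)$ is not polyhedral.

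\smallskip
\textbf{Case 10.} Let $(r_1,\dots,r_5)$ be the generating vector and put $Z=[G^0,G^0]$. This group is central and is generated by the commutators $[r_j,r_k]$, which have order at most 2. We have $|G^0/Z|\le16$ and $G/[G,G]=\Z_2^5$, so $Z=[G,G]\cong\Z_2^3$. Thus $\varphi(g)\in gZ$ for all $g$, and $\varphi$ is the identity on $Z$.

To a character $\nu$ of $Z$ attach the graph on $\{1,\dots,5\}$ whose edges are the pairs with $\nu([r_j,r_k])=-1$. These graphs form a 3-dimensional $\mathbb F_2$-vector space $\mathcal G$. Since $r_1\cdots r_5=1$ commutes with each $r_j$ and has square 1, every vertex has even degree and the number of edges is even. So a non-empty graph in $\mathcal G$ is a 4-cycle, the complete graph, or a \emph{bowtie}: two triangles with one common vertex, which is the complement of a 4-cycle.

We claim that $\mathcal G$ contains a bowtie. Otherwise it cannot contain the complete graph either, so it has seven 4-cycles. Each edge which occurs lies in exactly four of them, so their union has seven edges. This union is connected, so its cycle space has dimension 3 and equals $\mathcal G$. Hence it is bipartite. But a bipartite graph on five vertices has at most six edges. This proves the claim.

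Let $\nu$ give a bowtie, with central vertex $c$. Its commutator form on $G^0/Z$ is non-degenerate. So there is a unique irreducible character $\chi$ above $\nu$; it has degree 4 and vanishes outside $Z$. It is real and $\varphi$-invariant, and \eqref{CW} gives $m_\chi=1$. So $\chi$ is active. The map $u_\chi$ commutes or anticommutes with each $r_j$. By non-degeneracy and Schur's lemma, on $V_\chi$ it is a scalar multiple of some $g_0\in G^0$.

Fix $j\ne c$. Let $\chi_0$ be the linear character which is $1$ on $r_j$ and $-1$ on the other four generators. It is active. Assume that $\PE(X)$ is polyhedral, and apply Proposition \ref{test} with $\epsilon=-\chi_0(g_0)$. If $\chi_0(f)=\epsilon$, then $fg_0^{-1}\notin Z$ and $\tr(fu_\chi^*)=0$. So $t\ne0$ by a).

The cover $C\to E$ is branched at the two points $\pm p$ above the $j$-th branch point, and the local monodromies of $\W_E$ there are $\pm r_j$. Let $k\ne c$ lie in the triangle not containing $j$. Then $r_j$ anticommutes with $r_cr_k\in\ker\chi_0$. So every summand of $\W_E$ is ramified at both $p$ and $-p$, and b) gives \eqref{4p} again. Thus $\alpha$ commutes with $-1$ and induces an automorphism $s$ of $\PP^1$. It fixes the $j$-th branch point and permutes the other four without fixing any.

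By b) and Frobenius reciprocity, $s^*\W$ is isomorphic to $\W$ or to $\W\otimes\chi_0$. Since $\chi\chi_0=\chi$, we get $s^*\W\cong\W$. But the $c$-th branch point is the only one whose local monodromy anticommutes with those at all the other branch points. So $s$ fixes it, a contradiction. Hence $\PE(X)$ is not polyhedral.
\end{proof}

We end by showing that the theorem of \cite{FL} fails for the next value of $p_g$.

\begin{proposition}\label{sharp}
There are surfaces isogenous to a product of mixed type with $q=0$ and $p_g=1$ whose pseudo-effective cone is not polyhedral.
\end{proposition}

\begin{proof}
Let $M=\langle\xi\rangle\times\langle\eta\rangle\times\langle z\rangle\cong\Z_8\times\Z_2\times\Z_2$ and $G^0=\Dih(M)=M\rtimes\langle r\rangle$. The generating vector $(r,\xi r,\xi\eta zr,\eta r,z)$ gives a curve $C$ of genus 17. Put
\[\varphi(\xi)=\xi,\quad\varphi(\eta)=\eta,\quad\varphi(z)=\xi^4z,\quad\varphi(r)=zr,\qquad\tau=\xi^2\eta.\]
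Then $\varphi(\tau)=\tau$ and $\varphi^2$ is conjugation by $\tau$, so these data define a group $G$ of order 128.

We have $\Sigma=\{1,z\}\cup\{1,\xi,\xi\eta z,\eta\}\langle\xi^2\rangle r$, so $\Sigma\cap\varphi(\Sigma)=\{1\}$. The square $(\tau'g)^2=\varphi(g)\tau g$ lies in $\{\eta,\eta z\}\langle\xi^2\rangle$, which is disjoint from $\Sigma$. So $G$ acts freely. The quotient $X$ has $q=0$ and $\chi(\mathcal O_X)=16^2/128=2$, whence $p_g=1$.

Reduce modulo $N=\langle\eta,\xi^2z\rangle$. Then $H=D_4$, and $\tau'\xi^{-1}$ is a central involution of $G/N$. So $X'\cong\Sym^2(C')/D_4$. By \eqref{CW}, $V'=V_{\chi_0}\oplus V_\chi$, where $\chi$ has degree 2 and $\chi_0=\det V_\chi$. The representation $\wedge^2V'$ has no invariants, so $p_g(X')=0$, and both characters are active. As in Case 9, $\W_E$ has monodromy $-1$ at two points $\pm p$, and polyhedrality of $\PE(X')$ would force \eqref{4p}. This fails for general branch points. We conclude by Lemma \ref{finite} a).
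\end{proof}

\end{document}
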